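\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1.4in]{geometry}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ab{\mathrm{ab}}
\def\Gal{\mathrm{Gal}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Abelian dynamical Galois groups over $\QQ$]{Complex conjugation and abelian dynamical Galois groups over $\QQ$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andrews-Petsche which determines the quadratic polynomials and base points over $\QQ$ having abelian dynamical Galois group. No stability hypothesis is needed. Beyond basic algebraic number theory, the proof uses only the Kronecker-Weber theorem and Kronecker's characterization of roots of unity.
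\end{abstract}

\maketitle

\section{Introduction}

Let $\phi(x)$ be a polynomial of degree $d\geq2$ over a number field $K\subset\CC$, with iterates $\phi^n$. The {\em backward orbit} of a point $\alpha\in K$ is the set
$$
B=\{\beta\in\CC\mid \phi^n(\beta)=\alpha\text{ for some }n\geq0\},
$$
and $\alpha$ is {\em non-exceptional} if $B$ is infinite. The field $K_\infty=K(B)$ is Galois over $K$. One calls $(\phi,\alpha)$ {\em stable} if every $\phi^n(x)-\alpha$ is irreducible over $K$; this forces $\alpha$ to be non-exceptional. For a field $L\supseteq K$, the pairs {\em $L$-conjugate} to $(\phi,\alpha)$ are the pairs $(\ell\circ\phi\circ\ell^{-1},\ell(\alpha))$ with $\ell(x)\in L[x]$ of degree one.

The group $\Gal(K_\infty/K)$ is typically very large, and Andrews-Petsche \cite{AP} asked when it can be abelian. Write $K^\ab$ for the maximal abelian extension of $K$, and $T_d$ for the Chebyshev polynomial, defined by $T_d(x+x^{-1})=x^d+x^{-d}$. With a sign supplied in \cite{FOZ}, their proposed answer is the following.

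\begin{conj}[Andrews-Petsche]\label{APConj}
For non-exceptional $\alpha$, the extension $K_\infty/K$ is abelian exactly when $(\phi,\alpha)$ is $K^\ab$-conjugate to $(x^d,\zeta)$ or $(\pm T_d,\zeta+\zeta^{-1})$ for some root of unity $\zeta$.
\end{conj}

The sign is immaterial when $d=2$, since $x\mapsto-x$ conjugates $-T_2$ to $T_2=x^2-2$. The main theorem of \cite{AP} is that Conjecture~\ref{APConj} holds for stable quadratic pairs over $\QQ$. We reprove it in the following stronger form, which is due to Ferraguti-Pagano \cite{FP20}.

\begin{thm}\label{MainThm}
Let $\phi(x)\in\QQ[x]$ be quadratic and let $\alpha\in\QQ$ be non-exceptional for $\phi$. The following are equivalent.
\begin{itemize}
\item[(i)] $K_\infty/\QQ$ is abelian.
\item[(ii)] $(\phi,\alpha)$ is $\QQ$-conjugate to $(x^2,\pm1)$, or to $(x^2-2,b)$ with $b\in\{0,\pm1,\pm2\}$.
\item[(iii)] $(\phi,\alpha)$ is $\QQ^\ab$-conjugate to $(x^2,\zeta)$ or $(x^2-2,\zeta+\zeta^{-1})$ for some root of unity $\zeta$.
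\end{itemize}
\end{thm}

Several proofs are known. The argument of \cite{AP} first shows that the critical orbit of $\phi$ is finite, by means of Faltings' theorem and a ramification theorem of Bridy et al.\ \cite{Bridy}. It then treats $x^2$, $x^2-1$ and $x^2-2$ using lower bounds for heights in abelian extensions and, for $x^2-1$, a machine computation of an Arakelov-Zhang pairing. Ferraguti-Pagano \cite{FP20} reach the same three maps by combining Faltings' theorem with a study of commuting tree automorphisms, and they exclude $x^2-1$ using local class field theory; another treatment of this map is in \cite{FP23}. Ferraguti-Ostafe-Zannier \cite{FOZ} obtain all degrees over $\QQ$ from work of Ostafe \cite{Ostafe} and Dvornicich-Zannier \cite{DZ}, which rests on Loxton's theorem on sums of roots of unity and on the torsion coset theorem. Recently Ferraguti-Pagano \cite{FP26} and Ji-Song-Xie \cite{JSX} have given proofs of Conjecture~\ref{APConj} in general, both using Yuan's equidistribution theorem.

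The proof below is confined to quadratic polynomials over $\QQ$, but it needs none of these tools, and it never examines the critical orbit. Its inputs are two classical theorems (see \cite{Washington}, Ch.~14 and Lemma 1.6).
\begin{itemize}
\item {\em Kronecker-Weber.} A finite abelian extension of $\QQ$ lies in $\QQ(\mu_m)$ for some $m$ all of whose prime factors ramify in that extension.
\item {\em Kronecker.} An algebraic integer whose conjugates all have absolute value $1$ is a root of unity.
\end{itemize}
Here $\mu_m$ is the group of $m$-th roots of unity, and we put $\mu_{2^\infty}=\cup_k\mu_{2^k}$. We also make constant use of the fact that complex conjugation commutes with every automorphism of $\QQ^\ab$.

The idea is to study a point $\beta\in B$ which is Galois conjugate to $-\beta$ over a suitably large cyclotomic field, where $\phi(x)=x^2+c$. Kronecker's theorem forces every point of period $1$ or $2$ to lie on the line $\RR\beta$ or on the circle $|z|=|\beta|$. If $\beta$ is not real, this gives $c=0$ at once. If all such $\beta$ are real, then one trace calculation gives $c=-2$.

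The preparatory steps are adapted from earlier work. The bound on ramified primes in Lemma~\ref{TowerLem} is the argument of \cite{FOZ}, Theorem A, which becomes very short in our setting, and the idea of placing $K_\infty$ in a cyclotomic $2$-tower appears in the treatment of $x^2-1$ in \cite{AP}. Proposition~\ref{WeilProp} is an easy relative of the Loxton-Kedlaya finiteness theorem for Weil numbers (see \cite{SZ}). It is proved by the standard argument showing that a unit in a CM field, divided by its complex conjugate, is a root of unity; Sano \cite{Sano} has recently applied that fact to postcritically finite parameters. The distinction between real and nonreal backward orbits is exploited in a different way by Leung \cite{Leung}. What appears to be new is the argument of \S\ref{MainSect}.

In \S\ref{OrbitSect} we record two lemmas on backward orbits, and in \S\ref{WeilSect} we construct the cyclotomic field just mentioned. Theorem~\ref{MainThm} is proved in \S\ref{MainSect}.

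\section{Some lemmas on backward orbits}\label{OrbitSect}

In this section $\phi(x)=x^2+c$ with $c\in\QQ$, and $B$ is the backward orbit of a point $\alpha\in\QQ$.

\begin{lem}\label{TowerLem}
\mbox{}
\begin{itemize}
\item[{\bf (a)}] A number field contains only finitely many points of $B$.
\item[{\bf (b)}] If $B\subseteq\QQ^\ab$, then $B\subseteq\QQ(\mu_N,\mu_{2^\infty})$ for some $N\geq1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $D\geq1$ be a common denominator of $c$ and $\alpha$, and let $R=\max(2,|c|,|\alpha|)$. Induction using $\beta^2=\phi(\beta)-c$ shows that, for all $\beta\in B$, the number $D\beta$ is an algebraic integer and $|\beta|\leq R$. Since $B$ contains all conjugates of its elements, {\bf (a)} follows.

For {\bf (b)}, suppose that a prime $p$ ramifies in $\QQ(\beta)$ for some $\beta\in B$. Moving $\beta$ along its orbit toward $\alpha$, we may assume that $p$ is unramified in $E=\QQ(\phi(\beta))$. We have $\QQ(\beta)=E(\sqrt\theta)$, where $\theta=(D\beta)^2$ is a nonzero integer of $E$. As $\QQ(\beta)/\QQ$ is Galois, {\em every} prime of $E$ above $p$ ramifies in $E(\sqrt\theta)$, and hence divides $4\theta$. Thus $4\theta/p$ is a nonzero algebraic integer, and taking its norm gives $p\leq4D^2R^2$.

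Let $N$ be the product of the primes up to $4D^2R^2$, and let $L=\QQ(\mu_N,\mu_{2^\infty})$. By the Kronecker-Weber theorem, each $\beta\in B$ lies in $L(\mu_{N^k})$ for some $k$, and this field has odd degree over $L$. But $[L(\beta):L]$ is a power of $2$, since $\beta$ is obtained by successive square roots. So $\beta\in L$.
\end{proof}

By an {\em $N$-integer} we mean a complex number integral over $\ZZ[1/N]$, and by an {\em $N$-unit} a unit in the ring of $N$-integers. Let $P$ be the set of roots of
\begin{equation}\label{PeriodTwo}
\phi^2(x)-x=(x^2-x+c)(x^2+x+c+1).
\end{equation}

\begin{lem}\label{UnitLem}
There exists $N\geq1$ such that all points of $B$ are $N$-integers, and $a-\beta$ is an $N$-unit for all $a\in P$ and $\beta\in B\setminus P$.
\end{lem}

\begin{proof}
The set $Z=(\{\alpha\}\cup\phi^{-1}(P))\setminus P$ is finite. Choose $N$ so that $c$ and $\alpha$ are $N$-integers and $a-z$ is an $N$-unit for all $a\in P$ and $z\in Z$. As $\phi$ is monic, all points of $B\cup P$ are $N$-integers. If $\beta\in B\setminus P$, then $\phi^n(\beta)\in Z$ for some $n\geq0$: take the last iterate outside $P$ if the orbit of $\beta$ enters $P$, and take $\alpha$ otherwise. For $a\in P$ we have $\phi^n(a)\in P$, and so $a-\beta$ divides the $N$-unit $\phi^n(a)-\phi^n(\beta)$.
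\end{proof}

\section{Weil numbers in cyclotomic towers}\label{WeilSect}

Fix a positive integer $N$ divisible by $4$, let $L=\QQ(\mu_N,\mu_{2^\infty})$, and consider the multiplicative group
$$
W=\{u\in L\mid u\text{ is an $N$-unit and }u\bar u\in\QQ\}.
$$

\begin{prop}\label{WeilProp}
There is a number field $F$, with $\QQ(\mu_N)\subseteq F\subseteq L$, such that every $u\in W$ can be written as $u=\lambda\zeta$ with $\lambda\in F^\times$ and $\zeta\in\mu_{2^\infty}$.
\end{prop}

\begin{proof}
In $\QQ(\mu_{2^\infty})$ the prime $2$ is totally ramified, and the decomposition group of an odd prime $p$ is the closure of $p^\ZZ$ in $\ZZ_2^\times$, which has finite index. Since $L$ is finite over $\QQ(\mu_{2^\infty})$, only finitely many primes of $L$ divide $N$. Take $M=2^kN$ with $k$ so large that these primes have distinct restrictions to $F=\QQ(\mu_M)$; each of them is then fixed by $\Gal(L/F)$. The group $\Gal(L/F)\simeq1+M\ZZ_2$ is topologically generated by the automorphism $\sigma$ acting on $\mu_{2^\infty}$ by $\zeta\mapsto\zeta^{1+M}$.

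Given $u\in W$, set $\omega=\sigma(u)/u$. This is an $N$-unit, and it is also a unit at the primes dividing $N$, because $\sigma$ fixes them. So $\omega$ is an algebraic integer. Moreover $\omega\bar\omega=\sigma(u\bar u)/(u\bar u)=1$, and as $L/\QQ$ is abelian, all conjugates of $\omega$ have absolute value $1$. By Kronecker's theorem, $\omega$ is a root of unity.

Since $\mu_{2^\infty}$ is divisible, we may write $\omega=\eta\zeta^M$, where $\zeta\in\mu_{2^\infty}$ and $\eta$ has odd order. The roots of unity of odd order in $L$ lie in $\mu_N$, so $\eta\in F$. Now $\lambda=u/\zeta$ satisfies $\sigma(\lambda)=\eta\lambda$. Some power $\sigma^{2^j}$ fixes $\lambda$, so $\eta^{2^j}=1$. Hence $\eta=1$ and $\lambda\in F$.
\end{proof}

Fix such a field $F$. We call $x\in L$ {\em symmetric} if $x\neq0$ and $\tau(x)=-x$ for some $\tau\in\Gal(L/F)$. A symmetric element does not lie in $F$, and its trace to $F$, from any finite extension containing it, is zero.

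\begin{cor}\label{SignCor}
Let $u\in W$.
\begin{itemize}
\item[{\bf (a)}] If $\tau\in\Gal(L/F)$ and $\tau^2(u)=u$, then $\tau(u)=\pm u$.
\item[{\bf (b)}] If $u\notin F$, then $u$ is symmetric.
\end{itemize}
\end{cor}

\begin{proof}
By Proposition~\ref{WeilProp} we may assume that $u\in\mu_{2^\infty}$. In {\bf (a)}, since $i\in F$, we have $\tau(u)=u^t$ for an integer $t\equiv1\pmod4$. Then $u^{(t-1)(t+1)}=1$ and $(t+1)/2$ is odd, so $u^{t-1}=\pm1$. For {\bf (b)}, apply {\bf (a)} to a lift of an element of order $2$ in the nontrivial $2$-group $\Gal(F(u)/F)$.
\end{proof}

\section{The squaring map and the Chebyshev map}\label{MainSect}

Keep the notation of \S\ref{OrbitSect}, and assume that $B$ is infinite and contained in $\QQ^\ab$. Choose $N$ divisible by $4$ so that the conclusions of Lemmas~\ref{TowerLem}~{\bf (b)} and~\ref{UnitLem} hold, so that $c$ is either zero or an $N$-unit, and so that $P\subseteq\QQ(\mu_N)$. The last condition can be met because the points of $P$ have degree at most $2$, and every condition persists when $N$ is replaced by a multiple. Let $L$, $W$ and $F$ be as in \S\ref{WeilSect}; thus $B\subseteq L$ and $P\subseteq F$.

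The set $B$ contains a symmetric point. Indeed, $\alpha\in F$, while $B\not\subseteq F$ by Lemma~\ref{TowerLem}~{\bf (a)}. So some $\beta\in B$ has $\beta\notin F$ and $\beta^2=\phi(\beta)-c\in F$.

\begin{prop}\label{NonrealProp}
If some symmetric point $\beta\in B$ is not real, then $c=0$ and $\alpha=\pm1$.
\end{prop}

\begin{proof}
Take $\tau\in\Gal(L/F)$ with $\tau(\beta)=-\beta$, and let $a\in P$. Since $\beta\notin F$, we have $\beta\notin P$, and Lemma~\ref{UnitLem} shows that $u=(a-\beta)/(\bar a-\bar\beta)$ lies in $W$. The automorphism $\tau$ fixes $a,\bar a$ and negates $\beta,\bar\beta$. Thus $\tau^2(u)=u$, and Corollary~\ref{SignCor}~{\bf (a)} gives
$$
\frac{a+\beta}{\bar a+\bar\beta}=\pm\frac{a-\beta}{\bar a-\bar\beta}.
$$
In other words, $(a+\beta)(\bar a-\bar\beta)=|a|^2-|\beta|^2+2i\,\mathrm{Im}(\bar a\beta)$ is real or purely imaginary. Therefore
\begin{equation}\label{LineCircle}
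a\in\RR\beta\quad\text{or}\quad|a|=|\beta|\qquad\text{for each }a\in P.
\end{equation}

Let $a,a'$ be the roots of either quadratic factor in (\ref{PeriodTwo}). Their sum $\pm1$ is not on the line $\RR\beta$, so one of them, say $a$, satisfies $|a|=|\beta|$. If $a$ is not real, then $a'=\bar a$. If $a$ is real, then so is $a'$, and (\ref{LineCircle}) gives $a'=0$ or $a'=\pm a$, where the minus sign is excluded by $a+a'\neq0$. In all cases $aa'\in\{0,|\beta|^2\}$.

Applying this to both factors, we find that $c$ and $c+1$ both belong to $\{0,|\beta|^2\}$. Hence $c=0$ and $|\beta|=1$. The rational number $\alpha$ is then a power of $\beta$, so $\alpha=\pm1$.
\end{proof}

\begin{lem}\label{RealLem}
Let $\beta\in B$ be real and symmetric, and let $\phi(\gamma)=\beta$. Then $\gamma$ is symmetric, and there exist $u,v\in W$ with
\begin{equation}\label{uv}
\beta=u^2+v^2,\qquad uv=-c/2,\qquad|u|=|v|.
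\end{equation}
In particular, $c\neq0$.
\end{lem}

\begin{proof}
Take $\tau\in\Gal(L/F)$ with $\tau(\beta)=-\beta$. As $\gamma\in B\subseteq L$, we may set
$$
\delta=\tau(\gamma),\qquad u=\frac{\gamma+i\delta}{2},\qquad v=\frac{\gamma-i\delta}{2}.
$$
The first two identities in (\ref{uv}) follow from $\gamma^2=\beta-c$ and $\delta^2=-\beta-c$. Since $\gamma^2$ is real, $\bar\gamma=\epsilon\gamma$ with $\epsilon=\pm1$. Applying $\tau$ gives $\bar\delta=\epsilon\delta$, so $\bar u=\epsilon v$ and $|u|=|v|$. As $\beta\neq0$, it follows that $u$, $v$ and $c$ are nonzero. Now $u$ and $v$ are $N$-integers whose product is an $N$-unit, and $u\bar u=v\bar v=|c|/2$. Thus $u,v\in W$.

If $u$ were in $F$, then $v$ and $\beta$ would be too. So by Corollary~\ref{SignCor}~{\bf (b)}, some element of $\Gal(L/F)$ negates $u$. It also negates $v=-c/(2u)$, and hence $\gamma=u+v$. Finally $\gamma\neq0$, because $\beta\notin F$.
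\end{proof}

\begin{prop}\label{RealProp}
If every symmetric point of $B$ is real, then $c=-2$ and $\alpha\in\{0,\pm1,\pm2\}$.
\end{prop}

\begin{proof}
Let $\beta_0\in B$ be symmetric, and choose $\beta_1,\beta_2,\dots$ with $\phi(\beta_{n+1})=\beta_n$. By Lemma~\ref{RealLem} and induction, $c\neq0$, every $\beta_n$ is symmetric and real, and $\beta_n=u_n^2+v_n^2$ with $u_n,v_n\in W$ as in (\ref{uv}). In particular,
\begin{equation}\label{TraceIdentity}
\beta_0=\beta_1^2+c=u_1^4+v_1^4+\frac{c(c+2)}{2}.
\end{equation}
Since $u_1^4v_1^4\in\QQ^\times$ and $\beta_0\notin F$, neither $u_1^4$ nor $v_1^4$ lies in $F$. By Corollary~\ref{SignCor}~{\bf (b)} both are symmetric, as is $\beta_0$. Taking the trace of (\ref{TraceIdentity}) from $F(u_1)$ to $F$ gives $c(c+2)=0$, and so $c=-2$.

Now (\ref{uv}) gives $v_n=u_n^{-1}$ and $|u_n|=1$, and we have $\phi(x+x^{-1})=x^2+x^{-2}$. If $\phi^m(\beta_0)=\alpha$, it follows that for all $n\geq0$,
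$$
\alpha=u_n^{k_n}+u_n^{-k_n},\qquad\text{where }k_n=2^{m+n+1}.
$$
Thus $|\alpha|\leq2$. If $\alpha\notin\ZZ$, then $\nu(\alpha)<0$ for an extension $\nu$ to $L$ of some $p$-adic valuation, and so $\nu(u_n)=\pm\nu(\alpha)/k_n$ is nonzero and tends to $0$. This is impossible, because by Proposition~\ref{WeilProp} each $\nu(u_n)$ lies in the discrete group $\nu(F^\times)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Assume (i). If $\phi(x)=a_2x^2+a_1x+a_0$, then conjugation by $\ell(x)=a_2x+a_1/2$ puts $\phi$ in the form $x^2+c$ without changing $K_\infty$. Propositions~\ref{NonrealProp} and~\ref{RealProp} now give (ii).

Next, (ii) implies (iii), since $2,-2,-1,0,1$ are the values of $\zeta+\zeta^{-1}$ for $\zeta$ of order $1,2,3,4,6$.

Finally, the backward orbits of the pairs listed in (iii) consist of numbers $\xi$ or $\xi+\xi^{-1}$ with $\xi$ a root of unity. They lie in $\QQ^\ab$, and so do their images under any affine map defined over $\QQ^\ab$. Hence (iii) implies (i).
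\end{proof}

\begin{thebibliography}{10}

\bibitem{AP}
{\sc J.~Andrews and C.~Petsche}, {\em Abelian extensions in dynamical {G}alois theory}, Algebra Number Theory, 14 (2020), pp.~1981--1999.

\bibitem{Bridy}
{\sc A.~Bridy, P.~Ingram, R.~Jones, J.~Juul, A.~Levy, M.~Manes, S.~Rubinstein-Salzedo, and J.~H. Silverman}, {\em Finite ramification for preimage fields of post-critically finite morphisms}, Math. Res. Lett., 24 (2017), pp.~1633--1647.

\bibitem{DZ}
{\sc R.~Dvornicich and U.~Zannier}, {\em Cyclotomic {D}iophantine problems ({H}ilbert irreducibility and invariant sets for polynomial maps)}, Duke Math. J., 139 (2007), pp.~527--554.

\bibitem{FOZ}
{\sc A.~Ferraguti, A.~Ostafe, and U.~Zannier}, {\em Cyclotomic and abelian points in backward orbits of rational functions}, Adv. Math., 438 (2024), Paper No.~109463.

\bibitem{FP20}
{\sc A.~Ferraguti and C.~Pagano}, {\em Constraining images of quadratic arboreal representations}, Int. Math. Res. Not. IMRN, (2020), no.~22, pp.~8486--8510.

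\bibitem{FP23}
{\sc A.~Ferraguti and C.~Pagano}, {\em Abelian dynamical {G}alois groups for unicritical polynomials}, arXiv:2303.04783, (2023).

\bibitem{FP26}
{\sc A.~Ferraguti and C.~Pagano}, {\em $K^{\mathrm{ab}}$ has the {B}ogomolov property for canonical heights}, arXiv:2609.24938, (2026).

\bibitem{JSX}
{\sc Z.~Ji, J.~Song, and J.~Xie}, {\em Exceptional maps and abelian points in backward orbits}, arXiv:2609.24701, (2026).

\bibitem{Leung}
{\sc C.~Leung}, {\em Arboreal {G}alois groups of rational maps with nonreal {J}ulia sets}, arXiv:2412.03313, (2024).

\bibitem{Ostafe}
{\sc A.~Ostafe}, {\em On roots of unity in orbits of rational functions}, Proc. Amer. Math. Soc., 145 (2017), pp.~1927--1936.

\bibitem{Sano}
{\sc K.~Sano}, {\em Postcritically finite unicritical polynomials over {CM} fields}, arXiv:2611.16354, (2026).

\bibitem{SZ}
{\sc F.~Stan and A.~Zaharescu}, {\em Weil numbers in finite extensions of $\mathbb{Q}^{ab}$: the {L}oxton-{K}edlaya phenomenon}, with an appendix by K.~S. Kedlaya, Trans. Amer. Math. Soc., 367 (2015), pp.~4359--4376.

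\bibitem{Washington}
{\sc L.~C. Washington}, {\em Introduction to {C}yclotomic {F}ields}, vol.~83 of Graduate Texts in Mathematics, Springer-Verlag, New York, second~ed., 1997.

\end{thebibliography}

\end{document}
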